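\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pl}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\err}{\mathsf{err}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\fst}{\pl{fst}}
\newcommand{\snd}{\pl{snd}}
\newcommand{\Let}[2]{\mathsf{let}\ #1:=#2\ \mathsf{in}\ }
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\IZF}{\mathrm{IZF}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\UA}{\mathrm{UA}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Dir}{\mathrm{Dir}}
\newcommand{\Rep}{\mathrm{Rep}}

\begin{document}

\title[Inaccessible sets and no inaccessible cardinals]
{Intuitionistic Set Theory with Inaccessible Sets and No Inaccessible Cardinals}
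\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An inaccessible set can be required to satisfy Replacement, as a Grothendieck
universe does, or Collection, as in the work of Friedman and \v{S}\v{c}edrov.
Moczyd\l owski left open whether the two notions agree intuitionistically. We
show that they differ even over IZF with Collection: every set can belong to an
inaccessible of the first kind while there is none of the second kind. This
follows from a general bound on the classical consequences of Grothendieck's
universe axiom. Every model of ZF whose $L$ has a proper class of inaccessible
cardinals is the double-negation part of a realizability model of IZF with that
axiom. For $\omega$-many inaccessible sets, a single $\Sigma^1_2$ hypothesis on
the model of ZF is enough. We also separate the functional and the weak regular
extension axioms.
\end{abstract}

\maketitle

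\section{Introduction}

Inaccessible sets are the set-theoretic counterpart of type-theoretic universes.
Moczyd\l owski \cite{Moc07} added $\omega$-many of them to $\IZF_R$,
intuitionistic Zermelo--Fraenkel set theory with Replacement, in order to match
the type theories of proof assistants. His inaccessibles are Grothendieck
universes: transitive sets containing $\omega$ and closed under unions, power
sets and functions indexed by their elements. In ZFC they are the sets $V_\kappa$
with $\kappa$ inaccessible.

The earlier definition of Friedman and \v{S}\v{c}edrov \cite{FS84} asks for
Collection as well. Collection is what the negative translation
$\phi\mapsto\phi^-$ of classical set theory needs, and their inaccessibles become
classical large cardinals under it. Whether the two definitions are equivalent
was left open in \cite[Section 8]{Moc07}. Behind this lies a wider question: how
much classical set theory does an intuitionistic Grothendieck universe carry?

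We show that it need not carry an inaccessible cardinal, even in an inner model.
Throughout, the ambient theory is full $\IZF$, with Collection. Let $\IZF_\omega$
be $\IZF$ with Moczyd\l owski's inaccessibles $V_1,V_2,\ldots$, and let $\UA$ say
that every set belongs to an inaccessible set. Our main theorem states that for
every sentence $\phi$:
\begin{enumerate}
\item If $\IZF+\UA\vdash\phi^-$, then $\ZF$ proves $\phi$ from the assumption
that $L$ has a proper class of inaccessible cardinals.
\item If $\IZF_\omega\vdash\phi^-$, then $\ZF$ proves $\phi$ from the assumption
that there is a transitive set model of $\ZFC+{}$``$0^\sharp$ exists''.
\end{enumerate}
The first assumption survives all forcing. The second is a $\Sigma^1_2$ sentence,
so it survives the passage to $L$ as well.

The models behind the theorem give the following, relative to suitable large
cardinals. All the sets $V_i$ can have classically countable rank and refute one
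fixed first-order instance of Collection. The theory $\IZF+\UA$ does not prove
that there is a single inaccessible in the sense of \cite{FS84}. It does not even
prove the weak regular extension axiom, which is a theorem of ZFC.

Our model has two stages. At the \emph{potential} stage, sets come from an
auxiliary model $M$ of ZFC and realizers are allowed to abort. At the
\emph{actual} stage, realizers do not abort, and the elements of a set are
selected from its potential elements by arbitrary sets of the real universe.
Double negation sees only the actual stage. The central observation is that a
realizer of \emph{uniqueness} bounds the rank of a witness, and that this bound
is computed at the potential stage. Hence Replacement needs a cardinal to be
regular only in $M$, while Collection needs it to be regular in reality.

These results concern implication and conservativity. They do not determine the
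consistency strength of $\IZF_R$, with or without inaccessibles, and we leave
that problem open.

Section \ref{sec:theories} fixes the theories and Section \ref{sec:calculus} the
realizers. The model is built in Section \ref{sec:real}. We find its inaccessible
sets in Section \ref{sec:inac} and its classical part in Section
\ref{sec:classical}. The main theorem and its corollaries are in Section
\ref{sec:main}, and Section \ref{sec:related} discusses related work.

\section{$\IZF$ and inaccessible sets}\label{sec:theories}

The axioms of $\IZF_R$ are Extensionality, Pairing, Union, Power Set, Infinity
and the schemas of Separation, Replacement and $\in$-Induction. The theory $\IZF$
has in addition the Collection schema
\[
(\forall x\in a\,\exists y.\ \phi)\to\exists c\,\forall x\in a\,\exists y\in c.\ \phi,
\]
which makes Replacement redundant. We treat bounded quantifiers as primitive
symbols, with the usual axioms relating them to unbounded ones. Set terms are
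abbreviations, and $\neg\phi$ is $\phi\to\bot$.

\subsection{Inaccessible sets}

\begin{definition}
A set $d$ is \emph{inaccessible} if it is transitive, contains $\omega$, is
closed under $\bigcup$ and $P$, and contains every function from an element of
$d$ into $d$. An inhabited transitive set $d$ is \emph{weakly regular} if for
every $a\in d$ and every set $R$,
\[
(\forall x\in a\,\exists y\in d.\ (x,y)\in R)\to
\exists c\in d\,\forall x\in a\,\exists y\in c.\ (x,y)\in R .
\]
\end{definition}

The inaccessibles of \cite{FS84} are the weakly regular ones. An inaccessible set
satisfies $\IZF_R$ \cite[Section 3.2]{Moc07}. In particular, it is closed under
pairs, subsets and transitive closures.

The theory $\IZF_\omega$ extends $\IZF$ by constants $V_i$ for $i>0$. Its new
axioms say that $V_i$ is the least inaccessible set with $V_{i-1}\in V_i$, where
$V_0=\omega$. The axiom (INAC$_i$) of \cite{Moc07} also says that each element of
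$V_i$ is produced from $V_i$ by one of the closure conditions. This follows from
leastness, since the elements so produced again satisfy the closure conditions.
Thus $\IZF_\omega$ contains the theory $\IZF_{R\omega}$ of \cite{Moc07}, when
intensional membership is read as $\in$.

We shall recognize inaccessible sets by three properties. Let $\psi(x,y,f)$ be
the formula $(x,y)\in f\land\forall y'.\,((x,y')\in f\to y=y')$, and put
\begin{align*}
\St(d)&\equiv\forall a\in d.\ a\subseteq d\land\forall z.\,(z\subseteq a\to z\in d),\\
\Dir(d)&\equiv\forall a,b\in d\ \exists w\in d.\ a\in w\land b\in w\land\St(w),\\
\Rep(d)&\equiv\forall f\,\forall a\in d.\ (\forall x\in a\,\exists y\in d.\ \psi)\to
\exists w\in d\,\forall x\in a\,\exists y\in w.\ \psi .
\end{align*}

\begin{lemma}[$\IZF$]\label{lem:criterion}
If $\St(d)$, $\Dir(d)$ and $\Rep(d)$ hold and some element of $d$ is an inductive
set, then $d$ is inaccessible.
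\end{lemma}
\begin{proof}
By $\St(d)$, the set $d$ is transitive and closed under subsets, so
$\omega\in d$. If $a\in w\in d$ and $\St(w)$, then $\bigcup a$ and $P(a)$ are
subsets of $w$, so they are in $d$. Let $a\in d$ and $f:a\to d$. By $\Rep(d)$ and
$\Dir(d)$, some $w\in d$ includes $a$ and the range of $f$. Then
$f\subseteq P(P(w))\in d$.
\end{proof}

\subsection{The negative translation}

By $\in$-recursion, $\IZF_R$ defines a relation $\sim$ such that
\begin{equation}\label{eq:sim}
x\sim y\ \leftrightarrow\
(\forall u\in x\,\neg\neg\exists v\in y.\ u\sim v)\land
(\forall v\in y\,\neg\neg\exists u\in x.\ u\sim v).
\end{equation}
By $\in$-Induction, \eqref{eq:sim} determines $\sim$ on every transitive set.
Hence $\sim$ is absolute for inaccessible sets.

Write classical formulas using only $\bot,\land,\to$ and unbounded $\forall$. The
translation $\phi^-$ commutes with these, and
\[
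(x=y)^-\equiv\neg\neg\,x\sim y,\qquad
(x\in y)^-\equiv\neg\neg\exists v\in y.\ x\sim v .
\]
This is a form of Friedman's interpretation of $\ZF$ in $\IZF$ \cite{Fri73}.

\section{The calculus of realizers}\label{sec:calculus}

We use the untyped lambda calculus with pairs, injections and a constant $\err$:
\begin{align*}
t::={}&x\mid\lambda x.\,t\mid t\,t\mid\langle t,t\rangle\mid\fst t\mid\snd t\\
&\mid\pl{inl}t\mid\pl{inr}t\mid\pl{case}(t,x.t,x.t)\mid\err .
\end{align*}
Reduction is allowed in any context. It consists of the usual rules for
application, projections and $\pl{case}$, together with
\[
\err\,t\to\err,\qquad\fst\err\to\err,\qquad\snd\err\to\err,\qquad
\pl{case}(\err,x.s,x.t)\to\err .
\]
The rules are left-linear and do not overlap, so reduction is confluent
\cite{Klo80}.

Let $\Lambda$ be the set of closed terms modulo conversion. We represent each
class by its least G\"odel number, so that $\Lambda$ and its operations are
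arithmetical. Recursive definitions of terms are solved by a fixed-point
combinator. We write $0$ for $\lambda x.x$, $[t]$ for $\pl{inl}t$ and $[r,s]$ for
$[\langle r,s\rangle]$. The term $\Let{[x]}{t}u$ is $\pl{case}(t,x.u,x.\err)$.
The pattern $\Let{[x,y]}{t}u$ is obtained from it by projections.

\begin{lemma}\label{lem:calc}
In $\Lambda$ we have $[r,s]\ne\err$, and $[r,s]$ determines $r$ and $s$.
\end{lemma}
\begin{proof}
Every reduct of $[r,s]$ begins with $\pl{inl}$ and $\err$ is normal, so
confluence gives the first claim. The components are recovered by $\mathsf{let}$.
\end{proof}

\section{Realizability for $\IZF$}\label{sec:real}

From now on we work in $\ZF$. Statements about classes and formulas are schemas.

\subsection{Hosts}

\begin{definition}
A \emph{host} is a class $M$ with a class relation $\in^M$ such that:
\begin{enumerate}
\item $(M,\in^M)$ satisfies $\ZFC$ and has only standard natural numbers;
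\item for each $m\in M$, the class $\{m'\mid m'\in^M m\}$ is a set;
\item there is a strictly increasing cofinal class function
$\gamma\mapsto\gamma^*$ from the ordinals to the ordinals of $M$.
\end{enumerate}
\end{definition}

A host may be ill-founded. We call an ordinal of $M$ \emph{standard} if it lies
in the well-founded part, and identify it with a real ordinal. By (3), every set
of ordinals of $M$ is bounded in $M$.

The basic example is $L$, and the reader may keep it in mind until Section
\ref{sec:main}. For the other example, let $H$ be the statement that there is a
transitive set model of $\ZFC+{}$``$0^\sharp$ exists''.

\begin{lemma}\label{lem:sharp}
If $H$ holds, then there is a host $M$ with standard, countable ordinals
$\kappa_1<\kappa_2<\cdots$ which are inaccessible in $M$.
\end{lemma}
\begin{proof}
Let $N$ witness $H$, and let $T$ be the theory of the Silver indiscernibles of
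$N$ in $L^N$. Let $M$ be the Ehrenfeucht--Mostowski model of $T$ generated by
indiscernibles $i_\gamma$, one for each ordinal $\gamma$. Its elements are Skolem
terms in the $i_\gamma$, and we take least representatives under the equality
given by $T$. The theory $T$ contains $\ZFC$ and says that the indiscernibles are
inaccessible. It has two further properties \cite[Chapter 18]{Jec03}:
\begin{itemize}
\item an ordinal $t(\vec\imath\,)$ is smaller than every indiscernible above
$\vec\imath$;
\item if $\vec\imath<\vec\jmath$ and $t(\vec\imath,\vec\jmath\,)$ is an ordinal
below $\vec\jmath$, then its value is unchanged when $\vec\jmath$ is replaced by
another increasing tuple above $\vec\imath$.
\end{itemize}
The first gives (3), with $\gamma^*=i_\gamma$. By the second, if $\gamma$ is a
limit, then every ordinal of $M$ below $i_\gamma$ is a term in the $i_\xi$ with
$\xi<\gamma$. These ordinals therefore form a set, and (2) follows by Choice in
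$M$. For $\gamma=\omega$ they form a countable set which embeds into the ordinals
of $N$. So they are standard. This gives (1), and we take $\kappa_n=i_n$.
\end{proof}

Fix a host $M$ until the end of Section \ref{sec:classical}. It computes
$\Lambda$ and its operations correctly.

\subsection{Shapes and names}

Inside $M$, define recursively a \emph{shape} to be a set $\sigma$ of pairs
$(r,\rho)$, where $r\in\Lambda$ and $\rho$ is a shape. Its rank is
$\rk\sigma=\sup\{\rk\rho+1\mid(r,\rho)\in\sigma\}$, an ordinal of $M$. The shapes
of rank below $\alpha$ form a set $S_\alpha$ of $M$. If $\kappa$ is inaccessible
in $M$ and $\alpha<\kappa$, then $M\models|S_\alpha|<\kappa$. We write
$E(\sigma)$ for the real set of pairs which belong to $\sigma$ in $M$.

In the real universe, define recursively a \emph{name} to be a pair
$x=(x^1,E(x))$ such that $x^1$ is a shape, and $E(x)$ is a set of pairs $(r,z)$
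with $z$ a name and $(r,z^1)\in E(x^1)$. The set $E(x)$ need not be related to
$M$ in any other way. Put $\rk x=\rk x^1$ and
$\hgt x=\sup\{\hgt z+1\mid(r,z)\in E(x)\}$. The names of bounded rank and height
form a set. If $\rk x$ is standard, then $\hgt x\le\rk x$.

There are two stages, the actual stage $0$ and the potential stage $1$. Let $D_0$
be the class of names and $D_1$ the class of shapes. Setting $x^k=x$ for
$x\in D_k$, we have $x^l\in D_l$ whenever $x\in D_k$ and $l\ge k$.

We use two conventions. To specify $x\in D_k$, we give the sets $E(x^l)$ for
$l\ge k$. This is legitimate when the set given for $l=1$ comes from $M$, and the
set given for $l=0$ maps into it. Secondly, \emph{induction on $x$} means
induction on rank inside $M$ for stage $1$, followed by induction on height for
stage $0$. The same applies to recursion.

\subsection{Realizability relation}

Say that $t\in\Lambda$ \emph{aborts at $k$} if $k=1$ and $t=\err$.

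\begin{definition}
For a formula $\phi$ with parameters in $D_k$, define $t\Vdash_k\phi$ as follows.
On passing to a stage $l\ge k$, each parameter $x$ is replaced by $x^l$.
\begin{enumerate}
\item $t\Vdash_k\bot$ iff $t$ aborts at $k$.
\item $t\Vdash_k\phi\land\phi'$ iff $\fst t\Vdash_k\phi$ and $\snd t\Vdash_k\phi'$.
\item $t\Vdash_k\phi\lor\phi'$ iff $t$ aborts at $k$, or $t=\pl{inl}s$ with
$s\Vdash_k\phi$, or $t=\pl{inr}s$ with $s\Vdash_k\phi'$.
\item $t\Vdash_k\phi\to\phi'$ iff $t\,s\Vdash_l\phi'$ for all $l\ge k$ and all
$s\Vdash_l\phi$.
\item $t\Vdash_k\forall z.\,\phi$ iff $t\Vdash_l\phi(z)$ for all $l\ge k$ and all
$z\in D_l$.
\item $t\Vdash_k\exists z.\,\phi$ iff $t$ aborts at $k$, or $t=[s]$ and
$s\Vdash_k\phi(z)$ for some $z\in D_k$.
\item $t\Vdash_k\forall z\in x.\,\phi$ iff $t\,r\Vdash_l\phi(z)$ for all $l\ge k$
and all $(r,z)\in E(x^l)$.
\item $t\Vdash_k\exists z\in x.\,\phi$ iff $t$ aborts at $k$, or $t=[r,s]$ and
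$s\Vdash_k\phi(z)$ for some $z$ with $(r,z)\in E(x)$.
\item $t\Vdash_k x\in y$ iff $t\Vdash_k\exists z\in y.\ x=z$.
\item $t\Vdash_k x=y$ iff
$t\Vdash_k(\forall z\in x.\ z\in y)\land(\forall z\in y.\ z\in x)$.
\end{enumerate}
We write $\Vdash\phi$, and call $\phi$ \emph{realized}, if $t\Vdash_0\phi$ for
some $t$.
\end{definition}

Equality is defined by recursion on the larger of the two ranks at stage $1$, and
on the larger of the two heights at stage $0$. Note that $\bot$ is not realized.

\begin{lemma}\label{lem:basic}
For every formula $\phi$:
\begin{enumerate}
\item the relation $t\Vdash_1\phi(\vec\sigma)$ is definable in $M$;
\item $\err\Vdash_1\phi(\vec\sigma)$;
\item if $t\Vdash_0\phi(\vec x)$, then $t\Vdash_1\phi(\vec x^{\,1})$.
\end{enumerate}
\end{lemma}
\begin{proof}
The clauses for stage $1$ mention only $\Lambda$ and shapes, which gives (1).
Parts (2) and (3) follow by induction on $\phi$. For (2) use the reduction rules
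for $\err$. For (3), equality and clauses (4), (5) and (7) already quantify over
stage $1$, and $(r,z)\in E(x)$ implies $(r,z^1)\in E(x^1)$.
\end{proof}

\subsection{Soundness}

\begin{lemma}\label{lem:logic}
Suppose $\phi$ follows from $\phi_1,\ldots,\phi_n$ in intuitionistic logic with
equality and bounded quantifiers. Then there is $t\in\Lambda$ such that, for each
$k$ and all parameters in $D_k$, if $s_j\Vdash_k\phi_j$ for all $j$, then
$t\,s_1\cdots s_n\Vdash_k\phi$.
\end{lemma}
\begin{proof}
For the rules of natural deduction take the usual proof terms, with first-order
terms erased and $\err$ for \emph{ex falso}. Lemma \ref{lem:basic}(3) justifies
the introduction rules for $\to$ and $\forall$. If the major premise of an
elimination of $\bot$, $\lor$ or $\exists$ aborts, then $k=1$ and the resulting
term is $\err$, so Lemma \ref{lem:basic}(2) applies. The same remark covers every
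use of $\mathsf{let}$ below.

For equality, define
\begin{align*}
\refl&=\langle\lambda r.\,[r,\refl],\ \lambda r.\,[r,\refl]\rangle,\qquad
\pl{sym}e=\langle\snd e,\fst e\rangle,\\
\pl{trans}e\,e'&=\langle\pl{comp}(\fst e)(\fst e'),\ \pl{comp}(\snd e')(\snd e)\rangle,\\
\pl{comp}g\,h&=\lambda r.\ \Let{[r',d]}{g\,r}\Let{[r'',d']}{h\,r'}[r'',\pl{trans}d\,d'].
\end{align*}
Then $\refl\Vdash_k x=x$ by induction on $x$, and $\pl{sym}$ realizes symmetry.
Suppose $e\Vdash_k x=y$ and $e'\Vdash_k y=w$, and let $(r,z)\in E(x^l)$. Unless it
aborts, the first component of $\pl{trans}e\,e'$ finds $(r',z')\in E(y^l)$ and
$(r'',z'')\in E(w^l)$ with $d\Vdash_l z=z'$ and $d'\Vdash_l z'=z''$. The second
component is symmetric. So $\pl{trans}e\,e'\Vdash_k x=w$ by induction on $y$.

Let $m\Vdash_k x\in y$. If $e\Vdash_k x'=x$, then
$\Let{[r,d]}{m}[r,\pl{trans}e\,d]$ realizes $x'\in y$. If $e\Vdash_k y=y'$, then
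$x\in y'$ is realized by
\[
\Let{[r,d]}{m}\Let{[r',d']}{(\fst e)\,r}[r',\pl{trans}d\,d'].
\]

By induction on $\phi$ we now obtain a term $\mathsf L_\phi$ realizing
$x=y\to\phi(x)\to\phi(y)$, together with realizers of the axioms for bounded
quantifiers over $\phi$. The two directions of
$(\forall z\in x.\,\phi)\leftrightarrow\forall z.\,(z\in x\to\phi)$ are realized by
\[
\lambda t\,m.\ \Let{[r,d]}{m}\mathsf L_\phi(\pl{sym}d)(t\,r)
\qquad\text{and}\qquad\lambda t\,r.\ t\,[r,\refl].
\]
Those of $(\exists z\in x.\,\phi)\leftrightarrow\exists z.\,(z\in x\land\phi)$ are
realized by
\begin{gather*}
\lambda t.\ \Let{[r,s]}{t}[\langle[r,\refl],s\rangle],\\
\lambda t.\ \Let{[p]}{t}\Let{[r,d]}{\fst p}[r,\mathsf L_\phi\,d\,(\snd p)].
\end{gather*}
These equivalences reduce the inductive steps for $\mathsf L_\phi$ to pure logic.
\end{proof}

Let $\alpha$ be an ordinal of $M$ and $\gamma$ a real ordinal. Call $z\in D_l$
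\emph{$(\alpha,\gamma)$-small} if $\rk z<\alpha$ and, in case $l=0$, also
$\hgt z<\gamma$. Define a name $W_{\alpha,\gamma}$ of rank $\alpha$ by
\[
E(W_{\alpha,\gamma}^{\,l})=\{(0,z)\mid z\in D_l\text{ is $(\alpha,\gamma)$-small}\}.
\]
For every such $z$ we have $[0,\refl]\Vdash_l z\in W_{\alpha,\gamma}$. When
$\gamma$ is standard, we write $W_\gamma$ for $W_{\gamma,\gamma}$. In that case
smallness just means $\rk z<\gamma$.

\begin{lemma}\label{lem:W}
Extensionality and Separation are realized. A single term realizes all the
formulas $\St(W_{\alpha,\gamma})$. A single term realizes $\Dir(W_\gamma)$ for all
standard limit $\gamma$.
\end{lemma}
\begin{proof}
Extensionality follows from clause (10) and Lemma \ref{lem:logic}. For
Separation, given $a\in D_k$ and $\phi$, define $y\in D_k$ by
\[
E(y^l)=\{(\langle r,s\rangle,z)\mid(r,z)\in E(a^l),\ s\Vdash_l\phi(z)\}.
\]
This is legitimate by Lemma \ref{lem:basic}(1) and (3). We have
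\begin{align*}
\lambda q.\,\langle[\fst q,\refl],\snd q\rangle&\Vdash_k\forall z\in y.\ z\in a\land\phi,\\
\lambda r\,s.\,[\langle r,s\rangle,\refl]&\Vdash_k\forall z\in a.\ \phi\to z\in y .
\end{align*}
If $a$ is $(\alpha,\gamma)$-small, then so is $y$.

Let $a$ be $(\alpha,\gamma)$-small. So is every $z$ with $(r,z)\in E(a^l)$, hence
$\lambda r.\,[0,\refl]$ realizes $a\subseteq W_{\alpha,\gamma}$. Suppose
$t\Vdash_l z\subseteq a$, and let $y\in D_l$ be the object just constructed for
$\{u\in a\mid u\in z\}$. By Extensionality, a fixed term applied to $t$ gives
$e\Vdash_l z=y$. Since $y$ is small, $[0,e]\Vdash_l z\in W_{\alpha,\gamma}$.

For $\Dir(W_\gamma)$, take as the witness $W_\delta$, where $\delta<\gamma$
exceeds the ranks of $a$ and $b$. None of these realizers depends on the
ordinals.
\end{proof}

\begin{theorem}[Soundness]\label{thm:sound}
Every theorem of $\IZF$ is realized.
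\end{theorem}
\begin{proof}
Any two objects are $(\alpha,\gamma)$-small for some $\alpha,\gamma$. So Lemma
\ref{lem:W} realizes the statement that any two sets belong to a set $w$ with
$\St(w)$. With Separation, this implies Pairing, Union and Power Set. An
inhabited set satisfying $\St$ and $\Dir$ is inductive, so $W_\omega$ gives
Infinity.

For $\in$-Induction, let $\pl{ind}t=t\,(\lambda r.\pl{ind}t)$. If
$t\Vdash_k\forall x.\,((\forall z\in x.\,\phi(z))\to\phi(x))$, then induction on
$x$ shows that $\pl{ind}t\Vdash_l\phi(x)$ for all $l\ge k$ and $x\in D_l$.

For Collection, let $t\Vdash_k\forall x\in a\,\exists y.\,\phi$. For $l\ge k$ and
$(r,x)\in E(a^l)$, either $t\,r$ aborts, or $t\,r=[s]$ and $s\Vdash_l\phi(x,y)$
for some $y\in D_l$. By Collection in $\ZF$ and condition (3) on hosts, there are
$\alpha,\gamma$ such that $y$ can always be taken $(\alpha,\gamma)$-small. Then
\[
\lambda r.\ \Let{[s]}{t\,r}[0,s]\ \Vdash_k\
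\forall x\in a\,\exists y\in W_{\alpha,\gamma}.\ \phi .\qedhere
\]
\end{proof}

\section{Realizing inaccessible sets}\label{sec:inac}

Realized equality does not preserve rank, since a realizer may abort on potential
elements. We can, however, discard the elements on which it does so. For
$y\in D_k$ and $e\in\Lambda$, define $y[e]\in D_k$ by recursion on $y$:
\[
E(y[e]^l)=\{(\langle r,e'\rangle,\ z[e'])\mid
(r,z)\in E(y^l),\ (\fst e)\,r=[r',e']\text{ for some }r'\}.
\]
Thus $y[e]^1=y^1[e]$. Define also
\begin{align*}
\pl{trim}e=\big\langle\ &\lambda r.\ \Let{[r',e']}{(\fst e)\,r}[\langle r,e'\rangle,\pl{trim}e'],\\
&\lambda q.\ [\fst q,\ \pl{sym}(\pl{trim}(\snd q))]\ \big\rangle .
\end{align*}

\begin{lemma}[Trimming]\label{lem:trim}
Let $y\in D_k$ and $e\in\Lambda$.
\begin{enumerate}
\item If $e\Vdash_k y=y'$ for some $y'\in D_k$, then $\pl{trim}e\Vdash_k y=y[e]$.
\item If $e\Vdash_1 y^1=\sigma$ for a shape $\sigma$, then $\rk y[e]\le\rk\sigma$.
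\end{enumerate}
\end{lemma}
\begin{proof}
(1) We use induction on $y$. Let $l\ge k$ and $(r,z)\in E(y^l)$, so that
$(\fst e)\,r\Vdash_l z\in y'$. If this term aborts, then so does
$(\fst(\pl{trim}e))\,r$, and by Lemma \ref{lem:calc} the pair $(r,z)$ contributes
nothing to $E(y[e]^l)$.

Otherwise $(\fst e)\,r=[r',e']$ for unique $r'$ and $e'$, and $e'\Vdash_l z=z'$
for some $z'$. The pair $(r,z)$ contributes exactly
$(\langle r,e'\rangle,z[e'])$. By the inductive hypothesis,
$\pl{trim}e'\Vdash_l z=z[e']$. Therefore
\[
[\langle r,e'\rangle,\pl{trim}e']\Vdash_l z\in y[e],\qquad
[r,\pl{sym}(\pl{trim}e')]\Vdash_l z[e']\in y .
\]
These are the values of the two components of $\pl{trim}e$ at $r$ and at
$\langle r,e'\rangle$.

(2) The claim concerns shapes only, and we use induction on $\rk y^1$ in $M$. Let
$(\langle r,e'\rangle,z[e'])\in E(y^1[e])$ arise from $(r,z)\in E(y^1)$. The term
$(\fst e)\,r=[r',e']$ realizes $z\in\sigma$ and does not abort. So there is
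$(r',\rho)\in E(\sigma)$ with $e'\Vdash_1 z=\rho$. Hence
$\rk z[e']\le\rk\rho<\rk\sigma$.
\end{proof}

The point is that $\sigma$ in (2) has nothing to do with $y'$ in (1). It need not
be the shape of any name equal to $y$.

Recall the formula $\psi(x,y,f)$, which says that $y$ is the unique value of $f$
at $x$. For $f\in D_k$, a shape $\xi$ and $s\in\Lambda$, put
\[
\mu_f(\xi,s)=\min\{\rk\sigma\mid s\Vdash_1\psi(\xi,\sigma,f^1)\},
\]
if there is such a $\sigma$. By Lemma \ref{lem:basic}(1), the partial function
$\mu_f$ is definable in $M$ from $f^1$.

\begin{lemma}[Unique witnesses]\label{lem:unique}
There is $\mathsf{shrink}\in\Lambda$ with the following property. If
$s\Vdash_k\psi(x,y,f)$, then $\mu_f(x^1,s)$ is defined and is at most $\rk y$.
Moreover, there is $y^\circ\in D_k$ such that
\[
\rk y^\circ\le\mu_f(x^1,s)\qquad\text{and}\qquad
\pl{shrink}s\Vdash_k\psi(x,y^\circ,f).
\]
\end{lemma}
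\begin{proof}
The first claim holds by Lemma \ref{lem:basic}(3). Let $\sigma$ attain the
minimum, and put $e=(\snd s)(\fst s)$. We have
\[
\snd s\Vdash_k\forall y'.\,((x,y')\in f\to y=y').
\]
Taking $y'=y$ at stage $k$ gives $e\Vdash_k y=y$. Since also
$\fst s\Vdash_1(x^1,\sigma)\in f^1$, we may take $y'=\sigma$ at stage $1$. The
\emph{same} term $e$ results, so $e\Vdash_1 y^1=\sigma$. By Lemma \ref{lem:trim},
we can take $y^\circ=y[e]$ and $\pl{shrink}s=\mathsf L_\psi(\pl{trim}e)\,s$.
\end{proof}

\begin{theorem}\label{thm:inac}
A single term realizes ``$W_\kappa$ is inaccessible'' for all standard $\kappa$
which are inaccessible in $M$.
\end{theorem}
\begin{proof}
We have $[0,\refl]\Vdash_0 W_\omega\in W_\kappa$. By Lemmas \ref{lem:criterion}
and \ref{lem:W} and soundness, it remains to realize $\Rep(W_\kappa)$
independently of $\kappa$.

Let $f,a\in D_k$ with $\rk a<\kappa$, and let
$t\Vdash_k\forall x\in a\,\exists y\in W_\kappa.\,\psi$. In $M$, the set
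$S_{\rk a}\times\Lambda$ has size less than $\kappa$. So there is $\beta<\kappa$
such that every value of $\mu_f$ on this set which is below $\kappa$ is below
$\beta$. Put
\[
t'=\lambda r.\ \Let{[q,s]}{t\,r}[0,\pl{shrink}s].
\]
Take $l\ge k$ and $(r,x)\in E(a^l)$. If $t\,r$ aborts, then so does $t'\,r$.
Otherwise $t\,r=[0,s]$ and $s\Vdash_l\psi(x,y,f)$ for some $y$ of rank below
$\kappa$. Then $\mu_f(x^1,s)$ is below $\kappa$, and hence below $\beta$. Lemma
\ref{lem:unique} gives $y^\circ$ with $(0,y^\circ)\in E(W_\beta^{\,l})$ and
$\pl{shrink}s\Vdash_l\psi(x,y^\circ,f)$. Thus
\[
t'\Vdash_k\forall x\in a\,\exists y\in W_\beta.\ \psi .
\]
As $\rk W_\beta<\kappa$, the term $[0,t']$ realizes the conclusion of
$\Rep(W_\kappa)$. It depends only on $t$.
\end{proof}

\begin{corollary}\label{cor:models}
\leavevmode
\begin{enumerate}
\item If $M=L$ has a proper class of inaccessible cardinals, then $\UA$ is
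realized.
\item If $\kappa_1<\kappa_2<\cdots$ are standard and inaccessible in $M$, then the
constants $V_i$ can be interpreted by names $v_i$ so that the axioms of
$\IZF_\omega$ are realized and $\Vdash v_i\subseteq W_{\kappa_i}$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), given $a\in D_l$, use $W_\kappa$ for some $\kappa>\rk a$ inaccessible in
$L$. The realizer does not depend on $\kappa$.

For (2), start with a name $v_0$ for $\omega$, so that
$\Vdash v_0\in W_{\kappa_1}$. Suppose $\Vdash v_{i-1}\in W_{\kappa_i}$. By
soundness, some name $v_i$ is realized to be the least inaccessible set
containing $v_{i-1}$. Then $\Vdash v_i\subseteq W_{\kappa_i}$, and so
$\Vdash v_i\in W_{\kappa_{i+1}}$.
\end{proof}

\section{The classical part of the model}\label{sec:classical}

Forgetting shapes and realizers turns a name into a set:
\[
\pi x=\{\pi z\mid(r,z)\in E(x)\}.
\]

\begin{lemma}\label{lem:pi}
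\leavevmode
\begin{enumerate}
\item Every set is $\pi x$ for some name $x$.
\item If $\Vdash x=y$, then $\pi x=\pi y$. If $\Vdash x\in y$, then
$\pi x\in\pi y$.
\item Every element of $\pi x$ is $\pi z$ for some $z$ with $\Vdash z\in x$. Every
subset of $\pi x$ is $\pi z$ for some $z$ with $\Vdash z\subseteq x$.
\item If $d$ is realized to be inaccessible, then $\pi d$ is transitive, contains
$\omega$, and is closed under pairs, unions, power sets and transitive closures.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For a set $A$ of rank $\gamma$, let $\check A$ have the shape of
$W_{\gamma^*,\gamma}$, and let $E(\check A)=\{(0,\check B)\mid B\in A\}$. This is
a name because $\gamma\mapsto\gamma^*$ is strictly increasing, and
$\pi\check A=A$.

(2) Use induction on height. Nothing aborts at stage $0$.

(3) If $(r,z)\in E(x)$, then $[r,\refl]\Vdash_0 z\in x$. For $Y\subseteq\pi x$,
take $z=(x^1,\{(r,u)\in E(x)\mid\pi u\in Y\})$. Then
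$\lambda r.\,[r,\refl]\Vdash_0 z\subseteq x$.

(4) By (2) and (3), $\pi$ preserves inclusion and transitivity, and commutes with
$\emptyset$, pairs, unions and power sets. In particular, it sends a name for
$\omega$ to an inductive set. So $\pi d$ is transitive and closed under pairs,
unions and power sets, and hence under subsets. It contains a superset of
$\omega$ and a transitive superset of each of its elements, which gives the rest.
\end{proof}

Call a formula \emph{flat} if it is built from $\bot$ by conjunctions, bounded
and unbounded universal quantifiers, and implications $\chi\to\phi$ with $\phi$
flat and $\chi$ arbitrary. All negations and all formulas $\phi^-$ are flat.

\begin{lemma}\label{lem:flat}
A realized flat formula is realized by $\err$. For flat $\phi,\phi'$ and any
$\chi$:
\begin{enumerate}
\item $\Vdash\phi\land\phi'$ iff $\Vdash\phi$ and $\Vdash\phi'$;
\item $\Vdash\chi\to\phi$ iff $\Vdash\chi$ implies $\Vdash\phi$;
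\item $\Vdash\forall z.\,\phi$ iff $\Vdash\phi(z)$ for every name $z$;
\item $\Vdash\forall z\in x.\,\phi$ iff $\Vdash\phi(z)$ for every $(r,z)\in E(x)$.
\end{enumerate}
In particular, $\Vdash\neg\chi$ iff $\chi$ is not realized.
\end{lemma}
\begin{proof}
We use induction on flat formulas. The directions from left to right are
immediate. Assume one of the right-hand sides. By the inductive hypothesis and
the reduction rules for $\err$, the term $\err$ meets the conditions at stage $0$
for realizing the compound formula. It meets those at stage $1$ by Lemma
\ref{lem:basic}(2).
\end{proof}

\begin{theorem}[Transfer]\label{thm:transfer}
For all names $\vec x$, we have $\Vdash\phi^-(\vec x)$ iff $\phi(\pi\vec x)$ is
true. If it is realized that $d$ is inaccessible and contains $\vec x$, then
$\Vdash(\phi^-)^d(\vec x)$ iff $\pi d\models\phi(\pi\vec x)$.
\end{theorem}
\begin{proof}
The equivalence \eqref{eq:sim} is realized. By Lemma \ref{lem:flat},
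$\Vdash x\sim y$ therefore holds iff for each $(r,u)\in E(x)$ there is
$(r',v)\in E(y)$ with $\Vdash u\sim v$, and conversely. By induction on height,
$\Vdash x\sim y$ iff $\pi x=\pi y$. This gives both atomic cases. The remaining
cases follow by induction on $\phi$ from Lemmas \ref{lem:flat} and
\ref{lem:pi}(1).

For the second claim, recall that $\sim$ is absolute for inaccessible sets, and
use Lemma \ref{lem:flat}(4) for the quantifiers.
\end{proof}

So the classical part of the model is the real universe, whatever the host. Weak
regularity, unlike inaccessibility, is visible in this part.

\begin{lemma}\label{lem:regular}
Suppose it is realized that $d$ is weakly regular and $P(a)\subseteq d$. Let
$\alpha=\rank\pi d$. Then for every function $g:\pi a\to\alpha$ there is an
ordinal below $\alpha$ which exceeds all values of $g$.
\end{lemma}
\begin{proof}
Let $\chi(x,y)$ be the negative translation of ``$\rank y\ge g(x)$'', with
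$\check g$ in place of $g$. In the model, apply weak regularity to the set
$\{x\in a\mid\exists y\in d.\,\chi\}$ and the relation defined by $\chi$. We get a
name $c$ with $\Vdash c\in d$ and
\[
\Vdash\forall x\in a.\ (\exists y\in d.\,\chi)\to\exists y\in c.\,\chi .
\]
Let $(r,x)\in E(a)$. Since $g(\pi x)<\alpha$, the antecedent is realized by
Theorem \ref{thm:transfer}. So the consequent is realized too, and
$g(\pi x)<\rank\pi c$. Finally, $\rank\pi c<\alpha$.
\end{proof}

\section{Conservativity and independence}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\phi$ be a sentence of set theory.
\begin{enumerate}
\item If $\IZF+\UA\vdash\phi^-$, then $\phi$ is provable in $\ZF+{}$``$L$ has a
proper class of inaccessible cardinals''.
\item If $\IZF_\omega\vdash\phi^-$, then $\ZF+H\vdash\phi$.
\end{enumerate}
\end{theorem}
\begin{proof}
Argue in the classical theory. Take the host $L$ in case (1), and the host of
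Lemma \ref{lem:sharp} in case (2). The given derivation uses finitely many axioms.
They are realized by Theorem \ref{thm:sound} and Corollary \ref{cor:models}. Hence
$\phi^-$ is realized, and $\phi$ follows by Theorem \ref{thm:transfer}.
\end{proof}

In each corollary below we find a consistent classical theory which proves that
the listed axioms are realized. Since $\bot$ is not realized, those axioms are
consistent.

\begin{corollary}
If $\ZF+H$ is consistent, then so is $\IZF_\omega$ together with the negative
translation of ``$V=L$ and there is no inaccessible cardinal''.
\end{corollary}
\begin{proof}
By L\'evy--Shoenfield absoluteness, if $H$ holds, then it has a witness which is
countable in $L$. Pass to $L$, and cut it at its first inaccessible cardinal if
there is one. In the resulting model apply Lemma \ref{lem:sharp}, Corollary
\ref{cor:models}(2) and Theorem \ref{thm:transfer}.
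\end{proof}

The next corollary answers the question of \cite{Moc07}, even if only
first-order Collection is demanded of an inaccessible set.

\begin{corollary}\label{cor:question}
There is a closed instance $\theta$ of Collection with the following property. If
$\ZFC$ with $\omega$-many inaccessible cardinals is consistent, then so is
$\IZF_\omega$ together with the sentences $\neg\theta^{V_i}$ and
$(V_i\text{ has countable rank})^-$ for all $i>0$.
\end{corollary}
\begin{proof}
Collapse the supremum of inaccessible cardinals $\kappa_1<\kappa_2<\cdots$ to
$\omega$. Work in the extension, with the host $L$, in which the $\kappa_i$ are
still inaccessible. Take $v_i$ from Corollary \ref{cor:models}(2), and let
$X=\pi v_i$ and $\alpha=\rank X$. Since $X\subseteq\pi W_{\kappa_i}$, we have
$\alpha\le\kappa_i$. So $\alpha$ is a countable limit ordinal, and Theorem
\ref{thm:transfer} gives the second sentence.

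Let $\chi(n,y,R)$ say that there is no function $g:y\to\{m\mid(m,n)\in R\}$ such
that $(g(u),g(v))\in R$ whenever $u,v\in y$ and $u\in v$. Let $\theta$ be the
universal closure of Collection for $\chi^-$, with $R$ as a parameter.

Choose a strict well-ordering $R$ of $\omega$ of type $\alpha$, and let $|n|$ be
the position of $n$ in it. By Lemma \ref{lem:pi}(4), we have $R\in X$, and
$\chi(n,y,R)$ is absolute for $X$. If $\chi(n,y,R)$ holds, then $\rank y>|n|$, and
the converse is true for transitive $y$. So each $n\in\omega$ has a witness $y$
in $X$, but no element of $X$ contains witnesses for all $n$.

Suppose $\Vdash\theta^{v_i}$. By Lemma \ref{lem:pi}(3), there is a name for $R$
which is realized to be in $v_i$. Use it as the parameter, and apply
$\theta^{v_i}$ to $\{n\in\omega\mid\exists y\in v_i.\,(\chi^-)^{v_i}\}$. We get a
name $c$ with $\Vdash c\in v_i$ and
\[
\Vdash\forall n\in\omega.\ (\exists y\in v_i.\,(\chi^-)^{v_i})\to
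\exists y\in c.\,(\chi^-)^{v_i}.
\]
By Theorem \ref{thm:transfer}, the element $\pi c$ of $X$ contains witnesses for
all $n$, which is impossible. Hence $\Vdash\neg\theta^{v_i}$ by Lemma
\ref{lem:flat}.
\end{proof}

Moving to larger inaccessible sets does not restore weak regularity.

\begin{corollary}\label{cor:none}
If $\ZFC$ with a proper class of inaccessible cardinals is consistent, then so is
$\IZF+\UA+{}$``no inaccessible set is weakly regular''.
\end{corollary}
\begin{proof}
By cutting the universe if necessary, we may assume that no inaccessible cardinal
is a limit of inaccessible cardinals. For each inaccessible $\kappa$, let
$\delta_\kappa<\kappa$ be the supremum of $\omega$ and the smaller inaccessibles.
Force with the Easton product of the collapses
$\mathrm{Col}(\delta_\kappa^+,\kappa)$. At each inaccessible $\kappa$, it factors
into a part of size $\kappa$ and a ${\le}\kappa$-closed part. So it preserves
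$\ZFC$ \cite[Chapter 15]{Jec03}. The extension has no inaccessible cardinals,
while its $L$ has a proper class of them. With the host $L$, the axiom $\UA$ is
realized.

Suppose $d$ is realized to be inaccessible and weakly regular. Let
$\alpha=\rank\pi d$, so that $\alpha>\omega$. For each $\beta<\alpha$, Lemma
\ref{lem:pi}(4) gives a transitive element of $\pi d$ of rank at least $\beta$.
Its power set is an element of $\pi d$ of size at least $2^{|\beta|}$. Lemma
\ref{lem:regular} now gives $\operatorname{cf}\alpha>2^{|\beta|}$. So $\alpha$ is
an inaccessible cardinal, a contradiction. Lemma \ref{lem:flat} finishes the
proof.
\end{proof}

Rathjen and Lubarsky \cite{RL03} study two variants of Aczel's regular extension
axiom. The axiom wREA says that every set is included in a weakly regular set.
The axiom fREA says that every set is included in an inhabited transitive set $d$
which contains the range of every function from an element of $d$ into $d$.
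Clearly $\UA$ implies fREA.

\begin{corollary}
If $\ZFC$ with a proper class of strongly compact cardinals is consistent, then
$\IZF+\UA$ does not prove that $P(\omega)$ is included in a weakly regular set.
In particular, $\mathrm{fREA}$ does not imply $\mathrm{wREA}$ over $\IZF$.
\end{corollary}
\begin{proof}
From a ground model with a proper class of strongly compact cardinals, Gitik
\cite{Git80} constructs a model of $\ZF$ with the same ordinals, in which every
limit ordinal has cofinality $\omega$. The strongly compact cardinals of the
ground model are inaccessible in $L$. So in Gitik's model, with the host $L$, the
axiom $\UA$ is realized. Suppose $d$ were realized to be weakly regular and to
include $P(\omega)$. By Lemma \ref{lem:regular}, $\rank\pi d$ would be a limit
ordinal of uncountable cofinality, and there is none.
\end{proof}

\section{Related work}\label{sec:related}

The closest earlier results are due to Friedman and \v{S}\v{c}edrov. In
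\cite{FS85} they proved that $\IZF_R$ does not prove Collection; see also Goodman
\cite{Goo85}. That theorem concerns the whole universe, and does not say what
happens inside an inaccessible set when Collection holds outside it. In
\cite{FS84} they proved that their large set axioms are equiconsistent with the
classical ones. Corollaries \ref{cor:question} and \ref{cor:none} show that the
Collection clause in their definition is not redundant. Levy \cite{Lev21} derives
the axiom of universes from constructive generation principles.

Several ingredients of our model are known. Names and unbounded quantifiers
follow McCarty \cite{McC84}, as they do in \cite{Moc07}, and the clauses for
bounded quantifiers follow Rathjen \cite{Rat06}. The distinction between
potential and actual realizers is that of Kreisel's modified realizability; see
van Oosten \cite{Oos97} for its two-stage form. The constant $\err$ plays the
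role of the extra disjunct in Friedman's $A$-translation \cite{Fri78}. P\'edrot
and Tabareau \cite{PT18} likewise combine exceptions with a second layer that
restores consistency. Maschio and Miquel \cite{MM23} give a general construction
of realizability models of $\IZF$. What we add is the use of different universes
of sets for the two stages, and Lemmas \ref{lem:trim} and \ref{lem:unique}, which
make Replacement depend on the potential stage alone.

Carneiro \cite{Car26} has recently shown that the Calculus of Inductive
Constructions with excluded middle proves the consistency of $\ZF$, without any
choice principle. For $\IZF_R$, the exact strength is a long-standing open
problem \cite{FS85,Moc08}. Our construction does not settle it, because the host
must have inaccessible cardinals of its own. Since $\IZF_\omega$ proves the
consistency of $\IZF_R$, removing the hypothesis $H$ from Theorem
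\ref{thm:main}(2) would show that $\ZF$ proves it too. We do not know whether
this is possible.

\begin{thebibliography}{McC84}

\bibitem[Car26]{Car26} M.~Carneiro.
CIC + EM $\vdash$ Con(ZF): the consistency of ZF in type theory with excluded
middle and no choice. arXiv:2609.23143, 2026.

\bibitem[Fri73]{Fri73} H.~Friedman.
The consistency of classical set theory relative to a set theory with
intuitionistic logic. \emph{J. Symbolic Logic} 38:315--319, 1973.

\bibitem[Fri78]{Fri78} H.~Friedman.
Classically and intuitionistically provably recursive functions.
In \emph{Higher Set Theory}, Lecture Notes in Math. 669, 21--27. Springer, 1978.

\bibitem[F\v{S}84]{FS84} H.~Friedman and A.~\v{S}\v{c}edrov.
Large sets in intuitionistic set theory.
\emph{Ann. Pure Appl. Logic} 27:1--24, 1984.

\bibitem[F\v{S}85]{FS85} H.~Friedman and A.~\v{S}\v{c}edrov.
The lack of definable witnesses and provably recursive functions in
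intuitionistic set theories. \emph{Adv. Math.} 57:1--13, 1985.

\bibitem[Git80]{Git80} M.~Gitik.
All uncountable cardinals can be singular. \emph{Israel J. Math.} 35:61--88, 1980.

\bibitem[Goo85]{Goo85} N.~D.~Goodman.
Replacement and collection in intuitionistic set theory.
\emph{J. Symbolic Logic} 50:344--348, 1985.

\bibitem[Jec03]{Jec03} T.~Jech. \emph{Set Theory}. Third edition. Springer, 2003.

\bibitem[Klo80]{Klo80} J.~W.~Klop.
\emph{Combinatory Reduction Systems}. PhD thesis, Utrecht University, 1980.

\bibitem[Lev21]{Lev21} P.~B.~Levy.
Broad infinity and generation principles. arXiv:2101.01698, 2021.

\bibitem[MM23]{MM23} S.~Maschio and A.~Miquel.
Implicative models of set theory. arXiv:2310.10576, 2023.

\bibitem[McC84]{McC84} D.~C.~McCarty.
\emph{Realizability and Recursive Mathematics}. D.Phil. thesis, University of
Oxford, 1984.

\bibitem[Moc07]{Moc07} W.~Moczyd\l owski.
A normalizing intuitionistic set theory with inaccessible sets.
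\emph{Log. Methods Comput. Sci.} 3(3:6), 2007.

\bibitem[Moc08]{Moc08} W.~Moczyd\l owski.
Normalization of IZF with Replacement. \emph{Log. Methods Comput. Sci.} 4(2:1), 2008.

\bibitem[Oos97]{Oos97} J.~van Oosten.
The modified realizability topos. \emph{J. Pure Appl. Algebra} 116:273--289, 1997.

\bibitem[PT18]{PT18} P.-M.~P\'edrot and N.~Tabareau.
Failure is not an option: an exceptional type theory.
In \emph{ESOP 2018}, Lecture Notes in Comput. Sci. 10801, 245--271. Springer, 2018.

\bibitem[Rat06]{Rat06} M.~Rathjen.
Realizability for constructive Zermelo--Fraenkel set theory.
In \emph{Logic Colloquium '03}, Lecture Notes in Logic 24, 282--314, 2006.

\bibitem[RL03]{RL03} M.~Rathjen and R.~S.~Lubarsky.
On the regular extension axiom and its variants.
\emph{Math. Logic Quart.} 49:511--518, 2003.

\end{thebibliography}

\end{document}
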